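\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}

\newcommand\A{\mathrm{A}} \newcommand\Sy{\mathrm{S}} \newcommand\M{\mathrm{M}}
\newcommand\Aut{\mathrm{Aut}} \newcommand\Out{\mathrm{Out}} \newcommand\Cay{\mathrm{Cay}}
\newcommand\soc{\mathrm{soc}} \newcommand\diag{\mathrm{diag}} \newcommand\Cen{\mathbf{C}}
\newcommand\ZZ{\mathbb{Z}} \newcommand\FF{\mathbb{F}}
\newcommand\GL{\mathrm{GL}} \newcommand\SL{\mathrm{SL}} \newcommand\PSL{\mathrm{PSL}}
\newcommand\GU{\mathrm{GU}} \newcommand\SU{\mathrm{SU}} \newcommand\PSU{\mathrm{PSU}}
\newcommand\Sp{\mathrm{Sp}} \newcommand\PSp{\mathrm{PSp}} \newcommand\Or{\mathrm{O}}
\newcommand\POm{\mathrm{P}\Omega} \newcommand\PGaL{\mathrm{P}\Gamma\mathrm{L}}
\newcommand\AGL{\mathrm{AGL}} \newcommand\Spin{\mathrm{Spin}} \newcommand\Sz{\mathrm{Sz}}
\newcommand\Gtwo{\mathrm{G}_2} \newcommand\Ffour{\mathrm{F}_4} \newcommand\Co{\mathrm{Co}}

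\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Stability of vertex-primitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph $\Gamma$ is stable if every automorphism of $\Gamma\times K_2$ comes from automorphisms of the two factors. We determine the unstable graphs whose automorphism group is primitive on the vertices. Such a graph is either a Cayley graph of $\ZZ_2^d$ whose connection set is preserved by an affine map that moves $0$, or is built from an involutory automorphism of a simple group. The second possibility occurs in exactly four infinite families and seven further cases. As consequences, we find all orders of unstable vertex-primitive graphs other than powers of $2$, and we show that there are only finitely many such graphs of any given valency.
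\end{abstract}

\maketitle

\section{Introduction}

This paper determines which vertex-primitive graphs are unstable. The result extends to all primitive groups the theorem of Qin, Xia and Zhou~\cite{QXZ} that circulants of odd prime order are stable.

Groups are finite, and graphs are finite, undirected and simple. We write $V(\Gamma)$ for the vertex set of a graph $\Gamma$, and $u\sim v$ if $u$ and $v$ are adjacent. We call $\Gamma$ \emph{vertex-primitive} if $\Aut(\Gamma)$ is primitive on $V(\Gamma)$ and, to exclude degenerate cases, $\Gamma$ has at least three vertices and at least one edge. The socle of a group $G$ is denoted by $\soc(G)$.

The direct product $\Gamma\times K_2$ is the \emph{canonical double cover} of $\Gamma$. Its automorphism group always contains $\Aut(\Gamma)\times\ZZ_2$. Following Maru\v{s}i\v{c}, Scapellato and Zagaglia Salvi~\cite{MSZ}, we say that $\Gamma$ is \emph{stable} if the two groups coincide, and \emph{unstable} if not. The obvious sources of instability are disconnectedness, bipartiteness, and pairs of vertices with equal neighborhoods. Each of these would give an invariant partition, so none of them occurs in a vertex-primitive graph.

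Much of the work on stability is directed at the problem of characterizing the unstable vertex-transitive graphs (see the introduction of~\cite{FH}), and most of it assumes an abelian regular subgroup. Wilson~\cite{Wilson} gave four conditions for a circulant $\Cay(\ZZ_n,S)$ to be unstable. The fourth of these, (C.4), is that $gS+n/2=S$ for some unit $g$. Qin, Xia and Zhou~\cite{QXZ} settled the circulants of prime order and the arc-transitive circulants. Circulants of odd order were settled by Fernandez and Hujdurovi\'c~\cite{FH}, Cayley graphs of abelian groups of odd order by Morris~\cite{Morris}, and circulants of order $2p$ and of square-free order in~\cite{HMM} and~\cite{Bychawski}. In another direction, Surowski~\cite{Surowski} and Hujdurovi\'c and Mitrovi\'c~\cite{HM} found local conditions for stability, which apply to many strongly regular graphs.

Graphs of prime order are the simplest vertex-primitive graphs, and vertex-primitive graphs are the case of the vertex-transitive problem in which there is no invariant partition to pass to. This leads to the following problem, which to our knowledge has not been solved before.

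\begin{problem}\label{prob}
Determine the unstable vertex-primitive graphs.
\end{problem}

Our answer uses Table~\ref{tab1}. Each line gives a simple group $T$, a subgroup $R$ and an involution $\gamma\in\Aut(T)$, chosen so that $T=RC$, where $C=\Cen_T(\gamma)$. We write $\Delta$ for the set of right cosets of $R$ in $T$. The notation is explained in Section~\ref{sec2}, and the lines are described in Section~\ref{sec3}.

\begin{table}[ht]
\caption{The triples $(T,R,\gamma)$}\label{tab1}
\small
\begin{tabular}{rlllll}
\hline
& $T$ & $R$ & $\gamma$ & $\soc(C)$ & $|\Delta|$\\
\hline
1 & $\PSL_{2m}(q)$, $m\geqslant2$ & $P_1$ & symplectic polarity & $\PSp_{2m}(q)'$ & $(q^{2m}-1)/(q-1)$\\
2 & $\POm^+_{2m}(q)$, $m\geqslant4$ & $P_m$ & reflection & $\Omega_{2m-1}(q)$ & $\prod_{i=1}^{m-1}(q^i+1)$\\
3 & $\POm^+_{2m}(3)$, $m\geqslant3$ & $N_1$ & $\diag(I_m,-I_m)$ & $\PSL_m(3)$ & $3^{m-1}(3^m-1)/2$\\
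4 & $\Sp_4(q)$, $q=2^{2e+1}\geqslant8$ & $\Or_4^+(q)$ & Suzuki polarity & $\Sz(q)$ & $q^2(q^2+1)/2$\\
5 & $\A_9$ & $\PGaL_2(8)$ & transposition & $\A_7$ & $120$\\
6 & $\A_{12}$ & $\M_{12}$ & transposition & $\A_{10}$ & $2520$\\
7 & $\A_{24}$ & $\M_{24}$ & transposition & $\A_{22}$ & $|\A_{22}:\M_{22}|$\\
8 & $\Omega_7(3)$ & $\Gtwo(3)$ & reflection & $\PSL_4(3)$ & $1080$\\
9 & $\Omega_8^+(2)$ & $\A_9$ & reflection & $\Sp_6(2)$ & $960$\\
10 & $\POm_8^+(3)$ & $\Omega_8^+(2)$ & reflection & $\Omega_7(3)$ & $28431$\\
11 & $\Omega_{24}^+(2)$ & $\Co_1$ & reflection & $\Sp_{22}(2)$ & $|\Sp_{22}(2):\Co_3|$\\
\hline
\end{tabular}
\end{table}

\begin{theorem}\label{main}
A vertex-primitive graph $\Gamma$ is unstable if and only if, up to isomorphism, one of the following holds:
\begin{enumerate}[{\rm(a)}]
\item $\Gamma=\Cay(\ZZ_2^d,S)$, and $S^g+b=S$ for some $g\in\GL_d(2)$ and some nonzero $b\in\ZZ_2^d$;
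\item $V(\Gamma)=\Delta^k$ for some $k\geqslant1$ and some line of Table~$\ref{tab1}$, and
\begin{equation}\label{eq1}
u\sim v\ \Leftrightarrow\ u^{t}\sim v^{t^\gamma}\qquad\text{for all }u,v\in\Delta^k\text{ and }t\in T^k,
\end{equation}
where $\gamma$ is applied to each coordinate of $t$.
\end{enumerate}
An unstable $\Gamma$ can be so described that the socle of $\Aut(\Gamma)$ is $\ZZ_2^d$ in case~{\rm(a)} and $\soc(C)^k$ in case~{\rm(b)}. Every line of Table~$\ref{tab1}$ occurs for every $k$.
\end{theorem}

Condition~(a) is the analogue of Wilson's condition (C.4). Like (C.4), it is a criterion on $S$, and we do not list the sets that satisfy it. Condition~(b) says that adjacency depends only on the orbits of $T$ on $\Delta\times\Delta$, in the action twisted by $\gamma$, that contain the $k$ pairs of coordinates. The theorem shows in particular that $\Gamma$ is stable whenever $\Aut(\Gamma)$ is of diagonal type, of twisted wreath type, or of affine type in odd characteristic.

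For almost simple groups the graphs can be named. An \emph{antiflag} of a vector space consists of a point and a hyperplane not containing it. Over $\FF_3$ we write it as $\pm(x,y)$, where $x$ is a vector and $y$ is a linear form with $y(x)=1$.

\begin{corollary}\label{cor1}
With finitely many exceptions, all from lines $5$--$11$, an unstable vertex-primitive graph with almost simple automorphism group is one of the following:
\begin{enumerate}[{\rm(a)}]
\item the graph on the points of a symplectic space $\FF_q^{2m}$, $m\geqslant2$, in which non-perpendicular points are adjacent;
\item a graph on the vertices of the dual polar graph of $\Omega_{2m-1}(q)$, $m\geqslant4$, in which vertices at distance $j$ are adjacent when $\lfloor j/2\rfloor\in J$, for a fixed nonempty set $J\subseteq\{1,\dots,\lfloor(m-1)/2\rfloor\}$;
\item the graph on the antiflags of $\FF_3^m$, $m\geqslant3$, in which $\pm(x,y)\sim\pm(x',y')$ when $y(x')\neq y'(x)$;
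\item a graph satisfying~\eqref{eq1} for line~$4$ and $k=1$.
\end{enumerate}
All the graphs in {\rm(a)--(d)} are unstable.
\end{corollary}

\begin{corollary}\label{cor2}
Suppose that $n$ is not a power of $2$. There is an unstable vertex-primitive graph of order $n$ if and only if $n$ is a power of an entry in the last column of Table~$\ref{tab1}$. In particular, vertex-primitive graphs of odd prime power order are stable, and only $O(x^{1/3})$ integers up to $x$ are orders of unstable vertex-primitive graphs.
\end{corollary}

\begin{corollary}\label{cor3}
There are only finitely many unstable vertex-primitive graphs of each valency.
\end{corollary}

We encode instability by an involutory automorphism of the group of two-fold automorphisms, as in~\cite{LMS,Bychawski}. For a vertex-primitive graph this produces an inclusion of one primitive group in another, the subject of~\cite{LPS87,Praeger}.  Our approach through factorizations follows those papers. We use two additional facts: the smaller group is the centralizer of the involution, and the image of a vertex stabilizer under the involution is intransitive. They reduce Problem~\ref{prob} to a question about simple groups, which we answer using the maximal factorizations of Liebeck, Praeger and Saxl~\cite{LPS90}. The proof therefore depends on the classification of finite simple groups.

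Section~\ref{sec2} collects the results that we quote. Section~\ref{sec3} constructs the examples, and Section~\ref{sec4} contains the reduction to simple groups. In Section~\ref{sec5} we show that Table~\ref{tab1} is complete, and in Section~\ref{sec6} we deduce the results stated above.

\section{Preliminaries}\label{sec2}

Our notation for classical groups and their subgroups follows~\cite{KL,LPS90}. Thus $P_i$ is the stabilizer of a totally singular $i$-space, and $N_i$ is the stabilizer of a nondegenerate $i$-space (a nonsingular point if $i=1$). In odd dimension, $N_1^\pm$ records the type of the perpendicular hyperplane. For $q$ even, a reflection is an orthogonal transvection, and $\Omega_{2m-1}(q)$ means $\Sp_{2m-2}(q)$. We write $\SL^+=\SL$ and $\SL^-=\SU$, and similarly for $\GL^\pm$. Facts about individual small groups are taken from~\cite{Atlas}.

\subsection{Two-fold automorphisms}

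A \emph{two-fold automorphism} of $\Gamma$ is a pair $(\alpha,\beta)$ of permutations of $V(\Gamma)$ such that $u\sim v\Leftrightarrow u^\alpha\sim v^\beta$. By~\cite[Proposition~4.2]{MSZ}, a connected non-bipartite graph is unstable if and only if it has a two-fold automorphism with $\alpha\ne\beta$.

\begin{lemma}\label{lemTF}
Let $\Gamma$ be vertex-primitive, and let $G$ be the group of first components of its two-fold automorphisms. Then $G$ has an automorphism $\gamma$ with $\gamma^2=1$ such that the two-fold automorphisms are the pairs $(g,g^\gamma)$ with $g\in G$. Moreover:
\begin{enumerate}[{\rm(a)}]
\item $\Aut(\Gamma)=\Cen_G(\gamma)$, and $\Gamma$ is unstable if and only if $\gamma\neq1$;
\item for each vertex $v$, the group $(G_v)^\gamma$ preserves the neighborhood of $v$, and so is intransitive.
\end{enumerate}
\end{lemma}

\begin{proof}
If $(\alpha,\beta)$ is a two-fold automorphism, then $\alpha$ maps the neighborhood of $v$ to that of $v^\beta$. Distinct vertices have distinct neighborhoods, so $\alpha$ determines $\beta$. Since $(\beta,\alpha)$ is also a two-fold automorphism, $\gamma\colon\alpha\mapsto\beta$ is an automorphism of $G$ with $\gamma^2=1$, and (a) follows. If $g\in G_v$ and $v\sim w$, then $v\sim w^{g^\gamma}$. The neighborhood of $v$ is nonempty and does not contain $v$, so (b) holds.
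\end{proof}

\subsection{Primitive groups and simple groups}

We often use that a nontrivial normal subgroup of a primitive group is transitive. A \emph{strip} of length $\ell$ in a direct power of a simple group is a full diagonal subgroup of the product of $\ell$ of the factors. We need the O'Nan--Scott theorem in the following form~\cite{LPS88}.

\begin{proposition}\label{ONS}
Let $X$ be a primitive group with socle $K$, and let $v$ be a point. Either $K$ is elementary abelian, regular and self-centralizing, or $\Cen_X(K)=1$ and $K=T_1\times\dots\times T_k$ with each $T_i$ isomorphic to a nonabelian simple group $T$. In the latter case one of the following holds:
\begin{enumerate}[{\rm(i)}]
\item $K$ is regular;
\item $K_v$ is a direct product of $k/\ell$ disjoint strips of a common length $\ell\geqslant2$, and $K$ is either a minimal normal subgroup of $X$ or a product of two regular minimal normal subgroups;
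\item $X$ permutes the $T_i$ transitively, and $K_v=R_1\times\dots\times R_k$ with $1<R_i<T_i$.
\end{enumerate}
In {\rm(i)} and {\rm(ii)} each $T_i$ is semiregular and the degree is a power of $|T|$.
\end{proposition}

\begin{proposition}\label{simple}
Let $T$ be a nonabelian simple group. Then $\Out(T)$ is solvable, and the following hold.
\begin{enumerate}[{\rm(a)}]
\item {\rm(\cite{Rowley})} Every automorphism of $T$ fixes a nonidentity element.
\item {\rm(\cite[Theorem~6.1]{KLST})} If $U$ is simple and $|U|^a=|T|^b$ with $a,b\geqslant1$, then $|U|=|T|$.
\item {\rm(\cite{Guralnick})} If $R<T$ has prime power index, then $(T,R)$ is one of $(\A_n,\A_{n-1})$, $(\PSL_2(11),\A_5)$, $(\M_{11},\M_{10})$, $(\M_{23},\M_{22})$, $(\PSU_4(2),2^4{:}\A_5)$, or $T=\PSL_n(q)$ with $n$ prime and $R$ is $P_1$ or $P_{n-1}$.
\end{enumerate}
\end{proposition}

Call a group \emph{homogeneous} if its socle is a direct power of a nonabelian simple group. A primitive group whose degree is not a prime power is homogeneous. The next lemma is read from \cite[Table~4.5.1 and Section~4.9]{GLS}.

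\begin{lemma}\label{invol}
Let $T$ be simple, let $\gamma\in\Aut(T)\setminus T$ be an involution, and suppose that $C=\Cen_T(\gamma)$ is homogeneous.
\begin{enumerate}[{\rm(a)}]
\item If $T=\PSU_n(2)$ with $n\geqslant6$ even, then $C=\Sp_n(2)$.
\item If $T=\Omega_7(3)$, then $\gamma$ is induced by a reflection and $C=N_1^+=\PSL_4(3).2$.
\item If $T$ is $\Sp_4(2^f)$, $\Gtwo(3^f)$ or $\Ffour(2^f)$, then either $\gamma$ is a field automorphism, or $f$ is odd and $C$ is $\Sz(2^f)$, ${}^2\Gtwo(3^f)$ or ${}^2\Ffour(2^f)$, respectively.
\item If $T=\POm_8^+(q)$, then up to conjugacy in $\Aut(T)$ one of the following holds:
\begin{enumerate}[{\rm(i)}]
\item $\gamma$ is a reflection and $C=N_1\cong\Omega_7(q)$;
\item $\gamma$ is a field or graph-field automorphism and $\soc(C)=\POm_8^\pm(q^{1/2})$;
\item $q$ is odd and $\soc(C)=\PSL_2(q^2)^2$;
\item $q=3$, $\gamma$ negates a hyperbolic plane and fixes its orthogonal complement pointwise, and $\soc(C)=\PSL_4(3)$.
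\end{enumerate}
\end{enumerate}
\end{lemma}

\subsection{Factorizations of almost simple groups}

Let $Y$ be almost simple with socle $T$. A \emph{maximal factorization} of $Y$ is an expression $Y=MH$ in which $M$ and $H$ are maximal subgroups not containing $T$. For $T$ sporadic or of Lie type they are listed, up to automorphisms of $T$, in \cite[Tables~1--6]{LPS90}, with additions for $\Omega_8^+(4)$ and $\Omega_8^+(16)$ in~\cite{GGS}.

Call a subgroup $R$ of $T$ \emph{movable} if some automorphism of $T$ sends it to a subgroup that is not conjugate to $R$ in $T$. We need only the factorizations in which $M$ is homogeneous and $H\cap T$ is movable, and the next two propositions extract them from the tables. For the first condition, note that parabolic subgroups, the subgroups $N_2^\pm$ occurring for orthogonal groups in Tables~1 and~2 of~\cite{LPS90}, and subgroups of type $\Sp_2(q)\otimes\Sp_m(q)$ may be discarded, apart from $N_2^+$ when $q=3$. For the second, the numbers of conjugacy classes are given in \cite{KL,BHR,Atlas}. For example, in a symplectic group other than $\Sp_4(2^f)$ the only movable factor is $\PSL_2(13)<\PSp_6(3)$, and its partner is parabolic.

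\begin{proposition}\label{fact}
Let $Y=MH$ be a maximal factorization with $M$ homogeneous and $R=H\cap T$ movable. Suppose that $T$ is not isomorphic to an alternating group or to $\POm_8^+(q)$, and that $(T,R)$ is not $(\PSL_n(q),P_1)$ or $(\PSL_n(q),P_{n-1})$. Then one of the following holds.
\begin{enumerate}[{\rm(a)}]
\item $T=\M_{12}$, or $(T,R)$ is $(\mathrm{HS},\PSU_3(5).2)$ or $(\mathrm{Fi}_{22},\Omega_7(3))$.
\item $T$ is $\Sp_4(q)$, $\Gtwo(q)$ or $\Ffour(q)$, in characteristic $2$, $3$ or $2$ respectively, and field automorphisms preserve the $T$-class of $R$. If $M\geqslant\Sz(q)$ in the first case, then $R=\Or_4^+(q)$ up to $\Aut(T)$. If $M\geqslant{}^2\Gtwo(q)$ in the second case, then $R=\SL_3(q).2$. In the third case $M$ does not contain ${}^2\Ffour(q)$.
\item $(T,R,M\cap T)$ is in Table~$\ref{tab2}$, where line~{\rm H} includes $\PSL_4(q)$ and $\PSU_4(q)$ as $\POm_6^\pm(q)$.
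\end{enumerate}
\end{proposition}

\begin{table}[ht]
\caption{The factorizations in Proposition~\ref{fact}(c)}\label{tab2}
\small
\begin{tabular}{llp{5.2cm}p{3.9cm}}
\hline
& $T$ & $R$ & $M\cap T$\\
\hline
A & $\PSL_n(q)$, $n\geqslant6$ even & type $\Sp_n(q)$ & type $\GL_1(q)\oplus\GL_{n-1}(q)$\\
B & $\PSU_n(q)$, $n\geqslant6$ even & type $\Sp_n(q)$ & $N_1$\\
C & $\PSU_6(2)$; $\PSU_{12}(2)$ & $\PSU_4(3).2$ or $\M_{22}$; $\mathrm{Suz}$ & $N_1$\\
D & $\PSL_3(4)$ & $\PSL_2(7)$ or $\A_6$ & the other one\\
  & $\PSU_4(3)$ & $\PSL_3(4)$ or $\PSp_4(3)$ & the other one\\
E & $\Omega_7(3)$ & $\Gtwo(3)$, $\Sp_6(2)$ or $\Sy_9$ & various\\
F & $\Omega_7(q)$, $q\geqslant5$ odd & $\Gtwo(q)$ & $N_1^\pm$\\
G & $\Omega_{13}(q)$; $\Omega_{25}(q)$, $q=3^f$ & $\PSp_6(q).a$ with $a\leqslant2$; $\Ffour(q)$ & $N_1^-$\\
H & $\POm^\pm_{2m}(q)$, $m\geqslant3$, $q$ odd & $N_1$ & type $\GU_m(q)$ or $\GL_m(q)$, or $\Omega_9(q).a$ ($m=8$)\\
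I & $\POm^+_{2m}(q)$, $m\geqslant5$ & $P_{m-1}$, $P_m$; type $\GU_m(q)$, $\GL_m(q)$, $\Or_m^+(q^2)$ ($q=2,4$) or $\Sp_2(q)\otimes\Sp_m(q)$; $\Omega_9(q).a$ ($m=8$); $\Co_1$ ($m=12$, $q=2$) & $N_1$\\
\hline
\end{tabular}
\end{table}

\begin{proposition}\label{fact8}
Let $Y=MH$ be a maximal factorization with $T=\POm_8^+(q)$ and $M$ homogeneous, and let $R=H\cap T$.
\begin{enumerate}[{\rm(a)}]
\item If $M\cap T=N_1$, then $R$ is $P_3$ or $P_4$; or of type $\GU_4(q)$, $\GL_4(q)$, $\Or_4^+(q^2)$ $(q=2,4)$ or $\Sp_2(q)\otimes\Sp_4(q)$; or an irreducible $\Omega_7(q)$ or $\POm_8^-(q^{1/2})$; or $\A_9$ with $q=2$; or $\Omega_8^+(2)$ with $q=3$.
\item We have $\soc(M)\ne\POm_8^+(q^{1/2})$. If $\soc(M)=\POm_8^-(q^{1/2})$, then either $R\cong\Omega_7(q)$, or $q\in\{4,16\}$ and $R$ is of type $\Or_2^-(q)\perp\Or_6^-(q)$ up to triality.
\item If $q$ is odd, then $\soc(M)$ is $\Omega_7(q)$ or $\POm_8^-(q^{1/2})$, or $q=3$ and $\soc(M)$ is $\Omega_8^+(2)$ or $\PSL_4(3)$. In the last case $R\cong\Omega_7(3)$.
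\end{enumerate}
Moreover, $T=ZZ^\rho$ for every irreducible subgroup $Z\cong\Omega_7(q)$ and every reflection $\rho$.
\end{proposition}

The last assertion is the first line of \cite[Table~4]{LPS90}, since a reflection interchanges the two half-spin representations. We also need the following intersections of factors, which are determined in~\cite{LPS90}. The \emph{residual} of a group is the last term of its derived series.

\begin{lemma}\label{inter}
\begin{enumerate}[{\rm(a)}]
\item In line~{\rm F}, the group $\Gtwo(q)$ meets the subgroup $\Omega_6^\varepsilon(q)$ of $N_1^\varepsilon$ in $\SL_3^\varepsilon(q)$.
\item In line~{\rm G}, the residual of $R\cap N_1^-$ is that of $\SL_2(q)\circ\SL_2(q^2)$ or of $2.\Omega_8^-(q)$, and so has center of order $2$. The order of $R\cap N_1^-$ is less than $2q^9$ or $2q^{28}$, respectively.
\item For $\Omega_9(q)<\POm_{16}^+(q)$, the stabilizer of a nonsingular point $\langle e\rangle$ has residual $\Spin_7(q)$. This lies in the image of a subgroup $\Spin_8^+(q)$ which preserves a decomposition $W\perp W'$ into $8$-spaces and is irreducible on both. Here $e\in W$, and $\Spin_7(q)$ is irreducible on $W'$.
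\item Factors $\Omega_7(q)$ and $\POm_8^-(q^{1/2})$ of $\POm_8^+(q)$ meet in $\Gtwo(q^{1/2})$.
\end{enumerate}
\end{lemma}

\section{Unstable vertex-primitive graphs}\label{sec3}

Both conditions in Theorem~\ref{main} imply instability. In case~(a), the maps $x\mapsto x^g$ and $x\mapsto x^g+b$ form a two-fold automorphism with distinct components. In case~(b), so does $(t,t^\gamma)$ for any $t\in T^k$ with $t^\gamma\ne t$.

\begin{example}
Let $Q$ be a nondegenerate quadratic form on $\FF_2^{2m}$, where $m\geqslant2$, and let $S=\{x\mid Q(x)=1\}$. The orthogonal group is irreducible, so $\Cay(\ZZ_2^{2m},S)$ is vertex-primitive. If $b\ne0$ is singular, then $x\mapsto Q(x+b)$ is a quadratic form equivalent to $Q$. Hence Theorem~\ref{main}(a) holds. These graphs, and those of Corollary~\ref{cor1}(a), come from polarities of classical symmetric designs, and we claim no novelty for them; compare~\cite{Surowski}.
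\end{example}

Let $T$ be a nonabelian simple group, let $1<R<T$, and let $\gamma\in\Aut(T)$ be an involution. As before, $C=\Cen_T(\gamma)$ and $\Delta$ is the set of right cosets of $R$. We call $(T,R,\gamma)$ a \emph{polar triple} if
\begin{enumerate}[{\rm(P1)}]
\item $T\neq RR^\gamma$, and
\item there is a group $B$ with $C\leqslant B\leqslant\Cen_{\Aut(T)}(\gamma)$ such that the action of $T$ on $\Delta$ extends to $BT$, and $B$ is primitive on $\Delta$.
\end{enumerate}

\begin{lemma}\label{lemPolar}
Let $(T,R,\gamma)$ be a polar triple, with $B$ as in {\rm(P2)}.
\begin{enumerate}[{\rm(a)}]
\item $C$ is transitive on $\Delta$, and $B$ is not regular.
\item No nonidentity element of $\Cen_{\Aut(T)}(B)$ preserves the $T$-class of $R$. In particular, $\gamma$ does not, so $\gamma\notin T$ and $R$ is movable.
\item If the images of $R$ under $\Aut(T)$ form exactly two $T$-classes, and $\rho\in\Cen_{\Aut(T)}(B)$ interchanges them, then $\rho=\gamma$.
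\end{enumerate}
\end{lemma}

\begin{proof}
Since $|T|$ is even, so is $|C|$. Thus $C=B\cap T$ is a nontrivial normal subgroup of $B$, and is transitive. If $B$ were regular it would have prime order, forcing $|\Delta|=2$, which is impossible.

The fixed points of $R$ form a block for the primitive group $BT$, so $R$ fixes just one point. Hence $\Delta$ may be identified with the $T$-class of $R$, and the stabilizer of this class in $\Aut(T)$ acts faithfully on $\Delta$. A non-regular primitive group has trivial centralizer in the symmetric group. This gives (b), and (c) follows by applying (b) to $\rho\gamma$.
\end{proof}

\begin{lemma}\label{lemExist}
For every polar triple and every $k\geqslant1$ there is a vertex-primitive graph on $\Delta^k$ satisfying~\eqref{eq1}.
\end{lemma}

\begin{proof}
Let $T$ act on $\Delta\times\Delta$ by $(u,v)\mapsto(u^t,v^{t^\gamma})$. As $C$ is transitive, the diagonal lies in a single orbit $\mathcal O$. This orbit is symmetric since $\gamma^2=1$, and is $B$-invariant since $B$ commutes with $\gamma$. It has length $|T:R\cap R^\gamma|$, which is less than $|\Delta|^2$ by (P1). Join $u,v\in\Delta^k$ when $(u_i,v_i)\notin\mathcal O$ for all $i$. This graph has an edge, satisfies~\eqref{eq1}, and admits $B\wr\Sy_k$. The latter group is primitive because $B$ is primitive and not regular.
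\end{proof}

We now check that each line of Table~\ref{tab1} is a polar triple. For lines 1--3 we also find the orbits of the twisted action on $\Delta\times\Delta$. In each of these lines there are at least two orbits, which gives (P1).

\begin{example}[Line 1]\label{ex1}
Here $\Delta$ is the set of points of $\FF_q^{2m}$, and $B=C\geqslant\PSp_{2m}(q)$ is primitive on it. The twisted action is the action on point--hyperplane pairs $(u,v^\perp)$. It has two orbits, according as $u\subseteq v^\perp$ or not.
\end{example}

\begin{example}[Line 2]\label{ex2}
Here $\Delta$ is one of the two families of totally singular $m$-spaces, and $\gamma$ is the reflection in a nonsingular vector $e$. The map $U\mapsto U\cap e^\perp$ identifies $\Delta$ with the vertex set of the dual polar graph of $e^\perp$, on which $B=C$ is primitive. The twisted orbit of $(U,U')$ is determined by the codimension of $U\cap U'^\gamma$ in $U$, which is odd. If $U$ and $U'$ are at distance $j$ in the dual polar graph, then this codimension is $j$ or $j+1$. It therefore equals $2\lfloor j/2\rfloor+1$.
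\end{example}

\begin{example}[Line 3]\label{ex3}
Let $E=\FF_3^m$, give $E\oplus E^*$ the quadratic form $(x,y)\mapsto y(x)$, and let $\gamma$ be induced by the similarity $(x,y)\mapsto(x,-y)$. The set $\Delta$ of points of norm $1$ is the set of antiflags of $E$. Take for $B$ the image of the group $\GL_m(3).2$ of isometries preserving $\{E,E^*\}$. It is primitive on antiflags~\cite{KL,BHR}. By Witt's lemma there are two twisted orbits, according as $(x,y)$ is perpendicular to $(x',-y')$ or not, that is, according as $y(x')=y'(x)$ or not.
\end{example}

\begin{example}[Lines 4--11]\label{ex4}
In these lines $T=RC$ and $T\neq RR^\gamma$ by~\cite{LPS90}, and we take $B=C$. The groups $C\cap R$ are, in order,
\[
\mathrm{D}_{2(q-1)},\quad\AGL_1(7),\quad\PGaL_2(9),\quad\M_{22}.2,\quad\PSL_3(3).2,\quad\PGaL_2(8),\quad2^6{:}\A_7,\quad\Co_3.
\]
The first seven are maximal in $C$ by \cite{Atlas,BHR,LPS87}. The group $\Co_3<\Sp_{22}(2)$ is absolutely irreducible and preserves no quadratic form. It has no nontrivial projective representation of degree less than $22$ and no proper subgroup of index at most $22$. Hence it lies in no geometric subgroup of $\Sp_{22}(2)$. By \cite{HissMalle,Lubeck} it lies in no larger irreducible almost simple proper subgroup, so it is maximal by Aschbacher's theorem (see~\cite{KL}).
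\end{example}

\section{Reduction to simple groups}\label{sec4}

\begin{proposition}\label{reduction}
Let $\Gamma$ be an unstable vertex-primitive graph. Then either Theorem~$\ref{main}$(a) holds and $\soc(\Aut(\Gamma))=\ZZ_2^d$, or there are a polar triple $(T,R,\gamma)$ and $k\geqslant1$ such that $V(\Gamma)=\Delta^k$, condition~\eqref{eq1} holds, and $C^k$ is normal in $\Aut(\Gamma)$.
\end{proposition}

\begin{proof}
Let $G$ and $\gamma\neq1$ be as in Lemma~\ref{lemTF}, and put $A=\Aut(\Gamma)=\Cen_G(\gamma)$. Then $G$ is primitive, since it contains $A$. Its socle $K$ is $\gamma$-invariant, and $\Cen_K(\gamma)=A\cap K$ is normal in $A$, hence trivial or transitive. Fix a vertex $v$. By Lemma~\ref{lemTF}(b),
\begin{equation}\label{eq2}
K\neq K_v(K_v)^\gamma.
\end{equation}

\smallskip
\textit{Claim 1}: If $K$ is abelian, then Theorem~\ref{main}(a) holds and $\soc(A)=K$.
\smallskip

Identify $V(\Gamma)$ with $\FF_p^d$ so that $v=0$, $G_0\leqslant\GL_d(p)$, and $K$ consists of the translations $\tau_w$. As $K$ is regular, $\Cen_K(\gamma)$ is $1$ or $K$. So either $\gamma$ centralizes $K$, or $p$ is odd and $\gamma$ inverts $K$. In both cases $h$ and $h^\gamma$ act in the same way on $K$ by conjugation, for each $h\in G_0$. Thus $h^\gamma=h\tau_{\delta(h)}$ for some $\delta(h)\in\FF_p^d$.

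Suppose that $p$ is odd and $\gamma$ inverts $K$. Then $(h\tau_w)^\gamma=h\tau_{\delta(h)-w}$, so $A$ consists of the elements $h\tau_{\delta(h)/2}$. Since $A$ is transitive, $\delta$ is surjective. But $h^\gamma$ sends $0$ to $\delta(h)$, so $(G_0)^\gamma$ is transitive, contrary to Lemma~\ref{lemTF}(b).

Hence $K\leqslant A$. It follows that $\soc(A)=K$ and $\Gamma=\Cay(\FF_p^d,S)$, where $S$ is the neighborhood of $0$. As $\gamma\neq1$, there is $h\in G_0$ with $\delta(h)\ne0$. From $\gamma^2=1$ we get $2\delta(h)=0$, so $p=2$. Finally $S^h+\delta(h)=S$ by Lemma~\ref{lemTF}(b). This proves Claim~1.

\smallskip
From now on $K=T_1\times\dots\times T_k$ is nonabelian, with $T_i\cong T$. If $\gamma$ centralized $K$, then $g^{-1}g^\gamma\in\Cen_G(K)=1$ for all $g\in G$. So $\gamma$ acts nontrivially on $K$. A group with a fixed-point-free involutory automorphism is abelian, so $\Cen_K(\gamma)$ is a proper transitive subgroup of $K$. In particular $K$ is not regular. The group $X=AK$ is primitive with socle $K$, and therefore satisfies (ii) or (iii) of Proposition~\ref{ONS}. The permutation of $\{T_1,\dots,T_k\}$ induced by $\gamma$ commutes with the action of $A$, and $A$ has the same orbits on this set as $X$.

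\smallskip
\textit{Claim 2}: Case (ii) of Proposition~\ref{ONS} does not hold for $X$.
\smallskip

Suppose that it does. Then the $T_i$ are semiregular, and $|V(\Gamma)|$ is a power of $|T|$.

Assume first that $\gamma$ normalizes some $T_i$, and let $L$ be the product of the $A$-conjugates of $T_i$. Then $\gamma$ normalizes each factor $T_j$ of $L$, and $\Cen_L(\gamma)=\prod_j\Cen_{T_j}(\gamma)$ is a nontrivial normal subgroup of $A$. It contains a minimal normal subgroup of $A$, which is nonabelian because $|V(\Gamma)|$ is not a prime power. A simple factor $U$ of this subgroup is subnormal in $\prod_j\Cen_{T_j}(\gamma)$, and so lies in some $T_j$. Thus $U$ is semiregular. Applying Proposition~\ref{ONS} to $A$, we see that $|V(\Gamma)|$ is a power of $|U|$. By Proposition~\ref{simple}(b), $U=T_j$, and hence $\gamma$ centralizes $L$. Therefore $K=L\times L'$, where $L'$ is a regular $\gamma$-invariant normal subgroup of $X$. Now $\Cen_{L'}(\gamma)$ is a nontrivial normal subgroup of $A$, so it is transitive and equals $L'$. Thus $\gamma$ centralizes $K$, a contradiction.

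So $\gamma$ normalizes no $T_i$, and $\Cen_K(\gamma)$ is a product of $k/2$ strips of length $2$. Since $K=\Cen_K(\gamma)K_v$ and $|K_v|=|T|^{k/\ell}$, we must have $\ell=2$ and $\Cen_K(\gamma)\cap K_v=1$. The two families of strips are perfect matchings on $\{T_1,\dots,T_k\}$, with an isomorphism attached to each edge. Composing these isomorphisms around the alternating cycle through $T_1$ gives an automorphism of $T_1$. By Proposition~\ref{simple}(a) it fixes some $t\ne1$. The product of the successive images of $t$ along the cycle is then a nonidentity element of $\Cen_K(\gamma)\cap K_v$. This contradiction proves Claim~2.

\smallskip
Hence $A$ is transitive on $\{T_1,\dots,T_k\}$ and $K_v=R_1\times\dots\times R_k$ with $1<R_i<T_i$. Accordingly $V(\Gamma)=\Delta_1\times\dots\times\Delta_k$, where $\Delta_i$ is the coset space of $R_i$ in $T_i$.

\smallskip
\textit{Claim 3}: $\gamma$ normalizes every $T_i$.
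\smallskip

If not, it normalizes none. Let $T_i^\gamma=T_j$. Since $\Cen_K(\gamma)$ is transitive, the strip $\{tt^\gamma\mid t\in T_i\}$ is transitive on $\Delta_i\times\Delta_j$. This means that $T_i=R_iR_j^\gamma$. Taking the product over all $i$ contradicts~\eqref{eq2}, and proves Claim~3.

\smallskip
Since $A=A_v\Cen_K(\gamma)$, we may choose $a_i\in A_v$ with $T_1^{a_i}=T_i$. These elements commute with $\gamma$ and send $R_1$ to $R_i$. They identify all the triples $(T_i,R_i,\gamma|_{T_i})$ with a single triple, which we denote by $(T,R,\gamma)$. Then $V(\Gamma)=\Delta^k$, condition~\eqref{eq1} holds, and $C^k=\Cen_K(\gamma)$ is normal in $A$. Also (P1) follows from~\eqref{eq2}.

Regard $\Delta_1$ as the set of orbits of $T_2\times\dots\times T_k$, and let $B$ be the group induced on it by the normalizer of $T_1$ in $A$. A nontrivial $B$-invariant partition of $\Delta_1$ would be carried by $A$ to a well-defined partition of each $\Delta_i$. The product of these would be a nontrivial $A$-invariant partition of $V(\Gamma)$. Hence $B$ is primitive. The normal subgroup $T$ of the primitive group $BT$ is not regular, so it has trivial centralizer, and $BT\leqslant\Aut(T)$. Clearly $B$ contains $C$ and commutes with $\gamma$. Thus (P2) holds.
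\end{proof}

\section{Classification of polar triples}\label{sec5}

\begin{theorem}\label{polar}
Up to automorphisms of $T$, the polar triples are precisely those in Table~$\ref{tab1}$.
\end{theorem}

One direction was proved in Section~\ref{sec3}. Throughout this section $(T,R,\gamma)$ is a polar triple, $B$ is as in (P2), and $v\in\Delta$ is the point fixed by $R$.

\begin{lemma}\label{lemP1}
If $T=\PSL_n(q)$ and $R$ is $P_1$ or $P_{n-1}$, then line~$1$ of Table~$\ref{tab1}$ holds. In all other cases $|\Delta|$ is not a prime power, and $B$ and $C$ are homogeneous.
\end{lemma}

\begin{proof}
In the first case we may take $\Delta$ to be the set of points. Since $\gamma$ moves the class of $R$, we have $n\geqslant3$ and $\gamma$ is induced by a polarity. The set of absolute points is nonempty and $C$-invariant. As $C$ is transitive, every point is absolute, so the polarity is symplectic.

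The only other pair in Proposition~\ref{simple}(c) with $R$ movable is $(\PSL_2(11),\A_5)$. There $|C|=10$, so $C$ is not transitive on $11$ points. Hence $|\Delta|$ is not a prime power, and $B$ is homogeneous. As $B/C$ embeds in the solvable group $\Out(T)$, we have $\soc(B)\leqslant C$. Since $\soc(B)$ has trivial centralizer in $B$, it equals $\soc(C)$.
\end{proof}

We assume from now on that the first case of Lemma~\ref{lemP1} does not occur.

\begin{lemma}\label{lemAlt}
If $T=\A_n$, then one of lines $5$--$7$ holds.
\end{lemma}

\begin{proof}
As $C$ is nonsolvable, $n\geqslant7$ and $\gamma$ is an odd involution in $\Sy_n$. If $\gamma$ is a product of three or more disjoint transpositions, then their even products form a nontrivial abelian normal subgroup of $C$. So we may take $\gamma=(1\,2)$. Since $BT$ preserves the class of $R$ and $\gamma$ does not, $BT=T$. Hence $B=C\cong\Sy_{n-2}$, and $R$ is maximal in $\A_n$.

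The equality $T=RC$ says that $R$ is $2$-homogeneous on $\{1,\dots,n\}$, and so primitive. The stabilizer $J=R\cap C$ of $\{1,2\}$ acts on $\{3,\dots,n\}$ as a maximal subgroup of $\Sy_{n-2}$ other than $\A_{n-2}$.

Suppose that $J$ is intransitive or imprimitive. Since $R$ contains no $3$-cycle, $J=\Sy_2\wr\Sy_{(n-2)/2}$. Then $R$ contains a product of two disjoint transpositions, so $n\leqslant8$ by a theorem of Jordan (see \cite[Section~3.3]{DM}). Thus $n=8$ and $R$ has index $15$ in $\A_8\cong\PSL_4(2)$. This is the excluded case of Lemma~\ref{lemP1}.

Hence $J$ is primitive. Its odd elements interchange $1$ and $2$, and its even elements form a transitive subgroup, so $R$ is $3$-transitive. By the list of $3$-transitive groups \cite[Section~7.7]{DM} and the maximality of $R$, either $R\leqslant\AGL_d(2)$ with $n=2^d$, or $\soc(R)=\PSL_2(q)$ with $n=q+1$, or $\soc(R)=\M_n$ with $n\in\{11,12,22,23,24\}$.

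In the affine case, and for $\M_{22}$, the group $J$ is imprimitive. For $\M_{11}$ and $\M_{23}$ it is a proper subgroup of $\AGL_2(3)$ and of $\PGaL_3(4)$, respectively, so it is not maximal. If $\soc(R)=\PSL_2(q)$, then $J$ has a nontrivial cyclic normal subgroup. So $q-1$ is prime, $q=2^f$, and $J=\AGL_1(q-1)$. Since $|J|\leqslant2f(q-1)$ and $n\geqslant7$, we get $q=8$ and $R=\PGaL_2(8)$. The remaining groups are $\M_{12}$ and $\M_{24}$.
\end{proof}

Now let $T$ be non-alternating. Put $Y=BT$, and choose a maximal subgroup $M$ of $Y$ containing $B$. Then $M$ does not contain $T$, so $Y=MY_v$ is a maximal factorization with $Y_v\cap T=R$. The group $M$ is primitive on $\Delta$, and hence homogeneous. Since $M_v$ is maximal in $M$,
\begin{equation}\label{eq3}
M_v\leqslant J<M\quad\Longrightarrow\quad J=M_v\ \text{ and }\ J\cap T\leqslant R.
\end{equation}

\begin{lemma}\label{lemN1}
Suppose that $T=\POm_{2m}^+(q)$ with $m\geqslant4$, and that $M\cap T=N_1$. Then $R$ is $P_{m-1}$ or $P_m$; or $m=4$ and $R$ is an irreducible $\Omega_7(q)$; or $(T,R)$ is as in one of lines $9$--$11$.
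\end{lemma}

\begin{proof}
The candidates for $R$ are given in line~I of Table~\ref{tab2} and in Proposition~\ref{fact8}(a). Suppose that $m=4$ and $R=\POm_8^-(q^{1/2})$. Then $M_v\cap T=\Gtwo(q^{1/2})$ by Lemma~\ref{inter}(d). By~\cite{BHR}, no maximal subgroup of an almost simple group with socle $\Omega_7(q)$ meets the socle in this group, a contradiction.

Let $\langle e\rangle$ be the point fixed by $M$. The only nonzero proper $M$-invariant subspaces are $\langle e\rangle$ and $e^\perp$. For each type of $R$ that remains to be excluded, the table below gives another subspace $W$. It is determined by $\langle e\rangle$ and the structure preserved by $Y_v$, and so is $M_v$-invariant. In the fourth row $e=x\otimes a+y\otimes b$, where $x,y$ is a basis of the $2$-dimensional tensor factor. In the last row, $W$ is the orthogonal complement of the unique irreducible $8$-dimensional submodule for the residual of $R\cap M$.
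\begin{center}\small
\begin{tabular}{llll}
\hline
type of $R$ & $W$ & type of $R\cap M$ & section of $(M\cap T)_W$\\
\hline
$\GU_m(q)$ & $\FF_{q^2}e$ & $\GU_{m-1}(q)$ & $\Omega^-_{2m-2}(q)$\\
$\GL_m(q)$ & span of the two components of $e$ & $\GL_{m-1}(q)$ & $\Omega^+_{2m-2}(q)$\\
$\Or_m^+(q^2)$ & $\FF_{q^2}e$ & $\Sp_{m-2}(q^2)$ & $\Sp_{2m-4}(q)$\\
$\Sp_2(q)\otimes\Sp_m(q)$ & $\langle x,y\rangle\otimes\langle a,b\rangle$ & $\Sp_2(q)\times\Sp_{m-2}(q)$ & $\Omega_3(q)\times\Omega^+_{2m-4}(q)$\\
$\Omega_9(q)$ & as in Lemma~\ref{inter}(c) & $\Spin_7(q)$ & $\Omega_7(q)\times\Omega_8^+(q)$\\
\hline
\end{tabular}
\end{center}
By~\eqref{eq3}, the stabilizer $(M\cap T)_W$ lies in $R\cap M$. In each row, however, the group in the last column has order greater than $|R\cap M|=|R|/|T:N_1|$.
\end{proof}

\begin{lemma}\label{lemO8}
If $T=\POm_8^+(q)$, then one of lines $2$, $3$, $9$ and $10$ holds.
\end{lemma}

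\begin{proof}
We consider the four cases of Lemma~\ref{invol}(d). In cases (i) and (ii), $C$ is maximal in $T$ by~\cite{BHR}, so $M\cap T=C$.

In case (i) we apply Lemma~\ref{lemN1}. If $R$ is an irreducible $\Omega_7(q)$, then $T=RR^\gamma$ by Proposition~\ref{fact8}, contrary to (P1). The other possibilities are lines 2, 9 and 10.

In case (ii), Proposition~\ref{fact8}(b) gives $\soc(M)=\POm_8^-(q^{1/2})$ and two possibilities for $R$. For the first, $M_v\cap T=\Gtwo(q^{1/2})$. For the second, $M_v\cap T$ has order $|C|/|\Delta|=2(q^2-1)$, which is $30$ or $510$. By~\cite{BHR}, $M_v$ is not maximal in $M$ in either event.

In case (iii), $\soc(M)$ contains $\PSL_2(q^2)^2$. Let $r$ be an odd prime divisor of $q^2+1$. The Sylow $r$-subgroups of $\PSL_2(q^2)^2$ are noncyclic, while those of $\Omega_7(q)$, $\POm_8^-(q^{1/2})$ and (for $q=3$) $\PSL_4(3)$ are cyclic. Also $\Omega_8^+(2)$ has no subgroup $\A_6\times\A_6$. This contradicts Proposition~\ref{fact8}(c).

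In case (iv), $|C|$ is divisible by $13$, so $\soc(M)$ is $\PSL_4(3)$ or $\Omega_7(3)$. In the first event $R\cong\Omega_7(3)$ by Proposition~\ref{fact8}(c). In the second, Lemma~\ref{lemN1} gives $|\Delta|\in\{1120,1080,28431\}$. Now $|\Delta|$ divides $|C|$, which is divisible by neither $7$ nor $3^7$. So $|\Delta|=1080$, and again $R\cong\Omega_7(3)$. After applying an automorphism of $T$, we may assume that $\Delta$ is the set of points of norm $1$. The conjugates of $\gamma$ in $\Aut(T)$ are of two kinds: those negating a hyperbolic plane, and their images under triality, which have the form in Example~\ref{ex3}. A hyperbolic plane over $\FF_3$ contains exactly one point of $\Delta$. As $C$ is transitive, $\gamma$ is of the second kind, and line~3 holds.
\end{proof}

We can now prove Theorem~\ref{polar}.

\begin{proof}
By Lemmas~\ref{lemP1}, \ref{lemAlt} and~\ref{lemO8}, it remains to consider the cases of Proposition~\ref{fact}.

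Suppose that (a) holds. If $T=\M_{12}$, then $C=\ZZ_2\times\A_5$ is not homogeneous. For $\mathrm{HS}$ and $\mathrm{Fi}_{22}$ the degree $|\Delta|$ is $176$ and $14080$, respectively. Both numbers are divisible by $11$, whereas no outer involution of these groups has a centralizer of order divisible by $11$. So $C$ is intransitive, a contradiction.

Suppose that (b) holds. As $\gamma$ moves the class of $R$, it is not a field automorphism. By Lemma~\ref{invol}(c), either line~4 holds, or $T=\Gtwo(q)$, $C={}^2\Gtwo(q)$ and $R=\SL_3(q).2$. In the latter case $|C\cap R|=|C|/|\Delta|=2(q-1)$, which is prime to $3$. But every maximal subgroup of $B$ meets $C$ in a subgroup of order divisible by $3$, by~\cite{BHR,Atlas}. So this case does not occur.

Finally we go through Table~\ref{tab2}. Let $V$ be the natural module.

\smallskip
\textit{Line A.} Here $M$ preserves a pair consisting of a point $\langle e\rangle$ and a complementary hyperplane $\Pi$, while $Y_v$ preserves a symplectic polarity $\perp$. So $M_v$ preserves the pair $\{W,W^\perp\}$, where $W=\langle e\rangle+\Pi^\perp$ is a nondegenerate $2$-space. The stabilizer of this pair in $M$ is a proper subgroup containing $\SL_{n-2}(q)$. As $n\geqslant6$, the latter group is not contained in $R$, contrary to~\eqref{eq3}.

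\smallskip
\textit{Line B.} Here $M$ fixes a nonsingular point $\langle e\rangle$, and $Y_v$ commutes with the semilinear involution $\sigma$ that defines $R$. So $M_v$ preserves the nondegenerate $2$-space $\langle e,e^\sigma\rangle$. Its stabilizer in $M$ contains $\SU_{n-2}(q)$, and~\eqref{eq3} fails again.

\smallskip
\textit{Line C.} By Lemma~\ref{invol}(a), $C=\Sp_n(2)$ is irreducible on $V$, and so is not contained in $N_1$.

\smallskip
\textit{Line D.} The group $M$ would be primitive with socle $\PSL_2(7)$, $\A_6$, $\PSL_3(4)$ or $\PSp_4(3)$, and of degree $56$, $120$, $126$ or $162$, respectively. There is no such group.

\smallskip
\textit{Line E.} As $|\Out(T)|=2$ and $\gamma$ moves the class of $R$, we have $Y=T$. So $B=C=\PSL_4(3).2$ by Lemma~\ref{invol}(b). The three candidates for $R$ have indices $1080$, $3159$ and $12636$, and $B$ has no maximal subgroup of index $3159$ or $12636$. Hence line~8 holds.

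\smallskip
\textit{Line F.} By Lemma~\ref{inter}(a), $M_v$ normalizes $R\cap\Omega_6^\varepsilon(q)=\SL_3^\varepsilon(q)$. The normalizer of this group in $\Omega_6^\varepsilon(q)$ contains a subgroup of index at most $2$ in $\GL_3^\varepsilon(q)$. Since $q-\varepsilon\geqslant4$, it is larger than $\SL_3^\varepsilon(q)$, contrary to~\eqref{eq3}.

\smallskip
\textit{Line G.} Write $\dim V=2m+1$, so that $m$ is $6$ or $12$, and let $\langle e\rangle$ be the point fixed by $M$. By Lemma~\ref{inter}(b), $M_v$ centralizes an involution $z\in R\cap M$. As $M$ is homogeneous, $z$ is not central in $M$. So $\Cen_{M\cap T}(z)\leqslant R$ by~\eqref{eq3}. One of the eigenspaces $U$ of $z$ on $e^\perp$ has dimension at least $m$, and $\Omega(U)\leqslant\Cen_{M\cap T}(z)$. But $|\Omega(U)|$ exceeds the bound on $|R\cap M|$ in Lemma~\ref{inter}(b).

\smallskip
\textit{Line H.} Here $\Delta$ is one of the two $T$-orbits of nonsingular points. If $M$ is of type $\GU_m(q)$, then the nonsingular $1$-spaces over $\FF_{q^2}$ divide $\Delta$ into blocks of size $(q+1)/2>1$, a contradiction. If $\soc(M)=\Omega_9(q)$, then $M_v$ preserves the $8$-space $W$ of Lemma~\ref{inter}(c). The stabilizer of $W$ in $M$ is a proper subgroup, and it is irreducible on $W$, so it moves $v$. This contradicts~\eqref{eq3}.

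So $M$ preserves a pair $\{E,F\}$ of complementary totally singular $m$-spaces. The planes $\langle x,y\rangle$, with $x\in E$ and $y\in F$ not perpendicular, divide $\Delta$ into blocks of size $(q-1)/2$. Hence $q=3$. Let $\rho$ be the automorphism of $T$ induced by the similarity that is $1$ on $E$ and $-1$ on $F$. It centralizes $M$. Its multiplier $-1$ is a nonsquare, so it interchanges the two classes of subgroups $N_1$. By Lemma~\ref{lemPolar}(c), $\gamma=\rho$, and line~3 holds.

\smallskip
\textit{Line I.} By Lemma~\ref{lemN1}, $R$ is $P_{m-1}$, $P_m$ or $\Co_1$. In each case the images of $R$ under $\Aut(T)$ form two $T$-classes, which are interchanged by any reflection. The reflection in the point fixed by $M$ centralizes $M$, so it equals $\gamma$ by Lemma~\ref{lemPolar}(c). Hence line~2 or line~11 holds.
\end{proof}

\section{Proof of Theorem \ref{main} and its corollaries}\label{sec6}

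\begin{proof}[Proof of Theorem~$\ref{main}$]
We saw at the start of Section~\ref{sec3} that (a) and (b) imply instability. Conversely, if $\Gamma$ is unstable, then (a) or (b) holds by Proposition~\ref{reduction} and Theorem~\ref{polar}.

The socle in case~(a) is given by Proposition~\ref{reduction}. In case~(b), $\soc(C)^k$ is normal in $\Aut(\Gamma)$. It is not regular, because $|\soc(C)|>|\Delta|$ in every line of Table~\ref{tab1}. So its centralizer is trivial, and it is the socle of $\Aut(\Gamma)$. The last assertion follows from Lemma~\ref{lemExist} and Examples~\ref{ex1}--\ref{ex4}.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor1}$]
If $\Aut(\Gamma)$ is almost simple and $\Gamma$ is unstable, then Theorem~\ref{main}(b) holds with $k=1$. The adjacency relation is then a nonempty union of twisted orbits that avoids the orbit containing the diagonal. Examples~\ref{ex1}--\ref{ex3} show that these unions are the graphs in (a)--(c). Line~4 gives (d), and lines 5--11 give finitely many graphs. All these graphs satisfy~\eqref{eq1}, so they are unstable.
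\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor2}$]
The first assertion is immediate from Theorem~\ref{main}. By Proposition~\ref{simple}(c), no entry in the last column of Table~\ref{tab1} is a prime power. Line~1 with $m=2$ and $k=1$ contributes at most $x^{1/3}$ orders up to $x$. The other cases, together with the powers of $2$, contribute $O(x^{1/4}\log^2x)$.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor3}$]
In case~(a) of Theorem~\ref{main}, $S$ generates $\ZZ_2^d$, so $d$ is at most the valency. In case~(b), a vertex stabilizer in $\Aut(\Gamma)$ contains $(C\cap R)^k$. The order $|C\cap R|=|C|/|\Delta|$ is at least $2$, and it tends to infinity with $|\Delta|$ in each of lines 1--4. By Sims' conjecture, proved in~\cite{CPSS}, the order of a point stabilizer in a primitive group is bounded in terms of any nontrivial subdegree. Hence $k$ and $|\Delta|$ are bounded in terms of the valency.
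\end{proof}

\end{document}
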